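\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\bT}{\mathbf T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
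\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Heights, Hecke algebras and Drinfeld modular curves]{Heights, discriminants of Hecke algebras\\ and Drinfeld modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G18, 11F52, 14F30, 14G40}
\keywords{Drinfeld modular curve; Hecke algebra; height; component group; Dieudonn\'e crystal; multiplicity one.}

\begin{abstract}
Let $\fp$ be a prime of $\F_q[T]$ of degree $d\geq 3$, and let $g$ and $H$ be the dimension and the height of the Drinfeld modular Jacobian $J_0(\fp)$. We find a closed formula for $H$, valid for all $q$; in particular $H\sim gd/3$. When the characteristic $p$ is at least $d$, we prove that the cokernel of Gekeler's pairing between the Hecke algebra and the integral cuspidal harmonic cochains has order exactly $q^{H-g}$. This yields a function field version of Ullmo's formula for the discriminant $\fD$ of the Hecke algebra, containing both the height and the component group at infinity, and it gives $\log_q\fD=\frac53gd+O(g)$. Under the same assumption we prove multiplicity one modulo $p$, and hence multiplicity one for double cuspidal Drinfeld modular forms of weight $2$ and type $1$.
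\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $q=p^r$ be a prime power, $A=\F_q[T]$ and $F=\F_q(T)$. Write $F_\infty$ for the completion of $F$ at the place $\infty$ with uniformizer $\pi=1/T$, and $\C_\infty$ for its completed algebraic closure. We identify non-zero ideals of $A$ with their monic generators. Throughout, $\fp$ is a prime of degree $d\geq3$, and $\kappa$ is $1$ for even $d$ and $0$ for odd $d$. The Drinfeld modular curve $X_0(\fp)$ has genus
$$g=\frac{q^d-q^{1+\kappa}}{q^2-1}.$$
Its Jacobian $J=J_0(\fp)$ has toric reduction at $\fp$ and $\infty$, and good reduction elsewhere. Denote by $\Phi_\infty$ the component group of its N\'eron model at $\infty$, and by $\Lie J$ the Lie algebra of that model, a vector bundle on $\PP^1_{\F_q}$. The \textit{height} of $J$ is $H=-\deg\Lie J$.

Let $\La=\mathcal H_0(\fp,\Z)$ be the lattice of $\Z$-valued cuspidal harmonic cochains for $\Gamma_0(\fp)$. Let $\T$ be the Hecke algebra acting on $\La$, and $\fD$ the discriminant of $\T$. The first Fourier coefficient defines a pairing
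\begin{equation}\label{pairing}
\T\times\La\longrightarrow\Z,\qquad (t,f)\longmapsto c_1(f|t).
\end{equation}
Its classical counterpart is perfect. Gekeler \cite{GeA} proved that \eqref{pairing} embeds $\T$ in $\La^\vee=\Hom(\La,\Z)$, and that the index
$$I=[\La^\vee:\T]$$
is a power of $p$. Papikian and Wei \cite{PW} showed that $I=1$ if $d=3$, and Armana \cite{Ar} showed that $I>1$ if $d\geq5$. We know of no formula, or conjectural formula, for $I$ in the literature.

Over $\Q$, Ullmo \cite{Ul} expressed the discriminant of the Hecke algebra through the Petersson norms of the newforms and the Faltings height of $J_0(N)$. For square-free $N$ prime to $6$ this height is asymptotic to $\frac13 g(N)\ln N$, by Jorgenson and Kramer \cite{JK}, who build on \cite{AU}, \cite{MU}. Papikian \cite{Pa} took up both questions over $F$. He determined the growth of $|\Phi_\infty|$, and placed $H$ asymptotically between $gd/12$ and $g^2d/3$. He also observed that in Ullmo's volume computation it is $|\Phi_\infty|$ that appears where one expects the height, leaving no visible link between $\fD$ and $H$. Our main result supplies that link: the height measures the failure of \eqref{pairing} to be perfect.

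\begin{thm}\label{main}
Assume $p\geq d$.
\begin{enumerate}
\item[(i)] We have $I=q^{H-g}$. Consequently, if $f_1,\dots,f_g$ are the normalized eigenforms and $(\cdot,\cdot)$ is the Petersson product, then
$$\fD\cdot|\Phi_\infty|=q^{2H-2g}\prod_{i=1}^g(f_i,f_i).$$
\item[(ii)] Both $\La\otimes\Z_p$ and $\La^\vee\otimes\Z_p$ are free of rank one over $\T\otimes\Z_p$.
\end{enumerate}
\end{thm}

The exponent $H-g$ is the arithmetic genus of the surface over $\F_q$ defined by $X_0(\fp)$. We compute it with no restriction on $p$.

\begin{thm}\label{height}
For all $q$ and $\fp$,
$$H=\frac{(d-1)g}{3}+\frac{\lfloor (d-1)/2\rfloor\,q^{3-\kappa}-g}{3(q^2-1)}.$$
In particular, $H=\frac13gd+O(g)$ with an absolute implied constant.
\end{thm}

For $d=3,4,5,6$ the number $H-g$ is $0$, $0$, $(q^3+2q)/3$, $(2q^4+q^2)/3$. This explains the threshold in Armana's theorem. We give two further consequences.

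\begin{cor}\label{disc}
If $p\geq d$, then $\log_q\fD=\frac53gd+O(g)$ with an absolute implied constant.
\end{cor}

\begin{cor}\label{multone}
If $p\geq d$, then $\T\otimes\Z_p$ is Gorenstein, and every element of $\T\otimes\Q$ preserving $\La$ belongs to $\T$. A double cuspidal Drinfeld eigenform of weight $2$ and type $1$ on $\Gamma_0(\fp)$ is determined up to a scalar by its Hecke eigenvalues.
\end{cor}

The usual proofs of such statements recover an eigenform from its eigenvalues by means of its expansion at a cusp. That is not possible here, because the Fourier expansion of a harmonic cochain has powers of $p$ in its denominators.

\begin{rem}
The assumption $p\geq d$ is used in Lemmas \ref{degrees} and \ref{local}. We expect Theorem \ref{main}(i) to hold without it, but we do not prove this. Thus, for fixed $q$ and $d\to\infty$, we determine the growth of $H$ but not that of $\fD$.
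\end{rem}

\begin{rem}
Corollary \ref{disc} should be compared with the bound $\log_q\fD\geq(2+o(1))gd$ stated for fixed $q$ in \cite[Thm.~1.5]{Pa}. That bound rests on \cite[Thm.~2.8]{Pa}, where the factors $(f_i,f_i)^2$ should be $(f_i,f_i)$; see Lemma \ref{volume}. After this correction the argument given there yields the constant $1$ instead of $2$.
\end{rem}

\vspace{0.1in}

The proof of Theorem \ref{main} starts by spanning $\La^\vee$ with the coefficients of twisted $L$-functions. For the eigenform of one elliptic curve this idea is due to Tan \cite{Tan} and P\'al \cite{Pal}. P\'al combined it with the inequality between Newton and Hodge polygons to bound the denominator of the eigenform, with equality when the elliptic surface is ordinary. We express the $L$-functions as crystalline determinants, following Kato and Trihan \cite{KT}; see also \cite{LLSTT} for the relation between slopes and $\deg\Lie$.

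Two new steps are needed. The first is to work over $\T$ itself, since passing to individual eigenforms loses the congruences that $\fD$ measures. In Section \ref{secModels} we construct a Dieudonn\'e crystal that is locally free of rank two over the Hecke algebra. This rests on a global rigidity statement, which plays the part of Raynaud's uniqueness theorem for prolongations of group schemes \cite{Ra}. The second step, in Section \ref{secDet}, is to find a twist whose determinant is non-zero modulo a given maximal ideal, with no assumption of ordinarity. Theorem \ref{height} is proved separately, in Section \ref{secHeight}, by intersection theory.

\section{Preliminaries}

\subsection{Harmonic cochains}
We identify $\T\otimes\Q$ with $\Hom(\La,\Q)$ by \eqref{pairing}, so that $\La^\vee$ is a fractional ideal containing $\T$. For $u\in F_\infty$, put $\nu(u)=q-1$ if the coefficient of $\pi$ in $u$ is zero, and $\nu(u)=-1$ otherwise. Up to orientation, the edges of the Bruhat--Tits tree are represented by the matrices $\left(\begin{smallmatrix}\pi^{n+2}&u\\0&1\end{smallmatrix}\right)$. By the Fourier expansion \cite[\S3]{GeA}, evaluation on such an edge is the element
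\begin{equation}\label{fourier}
\eps_n(u)=q^{-n}\sum_{m\text{ monic},\ \deg m\leq n}\nu(mu)\,T_m
\end{equation}
of $\T\otimes\Q$. These elements span $\La^\vee$. Harmonicity gives
\begin{equation}\label{harm}
\eps_n(u)=\sum_{c\in\F_q}\eps_{n+1}(u+c\pi^{n+2}).
\end{equation}
We normalize the Petersson product as in \cite[\S2.2]{Pa}. Its discriminant on $\La$ is then $|\Phi_\infty|$; see \cite[\S4.4]{Pa}.

\begin{lem}\label{volume}
For all $q$, we have $\fD\cdot|\Phi_\infty|=I^2\prod_i(f_i,f_i)$.
\end{lem}
\begin{proof}
The eigenvalues embed $\T$ in $\R^g$ as a lattice of covolume $\fD^{1/2}$. In the coordinates given by the orthogonal basis $f_1,\dots,f_g$, the lattice $\Hom(\T,\Z)\subset\La\otimes\R$ is its dual. The Petersson product therefore has discriminant $\fD^{-1}\prod_i(f_i,f_i)$ on $\Hom(\T,\Z)$. This lattice contains $\La$ with index $I$.
\end{proof}

\subsection{Twisted $L$-functions}
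Let $k=\overline{\F}_p$, let $W$ be its ring of Witt vectors, and let $[\,\cdot\,]$ be the Teichm\"uller lift. Put $C=\PP^1_{\F_q}$ and $Y=C\otimes_{\F_p}k$. The curve $Y$ is a disjoint union of $r$ projective lines, permuted cyclically by $\sigma=\mathrm{Frob}_C\otimes1$. Its closed points away from $\infty$ are the ring homomorphisms $y:A\to k$. The degree of a bundle on $Y$ means its total degree, unless a component is specified.

By a \textit{tame character} we mean a non-trivial primitive character $\chi:(A/\ff)^\times/\F_q^\times\to W^\times$ with $\ff$ square-free and prime to $\fp$. It has a unique expression
$$\chi(m)=\prod_{y\mid\ff}[y(m)]^{a_y},\qquad 0\leq a_y\leq p-1,$$
where the $a_y$ over any one prime factor of $\ff$ are neither all $0$ nor all $p-1$. By Stickelberger's theorem, the Gauss sum $G(\chi)=\sum_a\chi^{-1}(a)\nu(a/\ff)$ has $p$-adic valuation $n(\chi)=\sum_ya_y/(p-1)$. Define
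$$\Theta_\chi(\la)=\frac{p^{n(\chi)}}{1-\la/q}\sum_{m\text{ monic}}\chi(m)T_m\,(\la/q)^{\deg m}.$$

\begin{lem}[cf. {\cite[Prop.~4.5]{Pal}}]\label{span}
Each $\Theta_\chi$ is a polynomial. As $\chi$ runs over the tame characters, the coefficients of these polynomials span $\La^\vee\otimes W$.
\end{lem}
\begin{proof}
By \eqref{fourier},
$$\sum_{n\geq0}\la^n\sum_{a\in(A/\ff)^\times}\chi^{-1}(a)\eps_n(a/\ff)=p^{-n(\chi)}G(\chi)\,\Theta_\chi(\la).$$
For $u\in F$, cuspidality gives $\eps_n(u)=0$ when $n$ is large. So $\Theta_\chi$ is a polynomial, and the span $\La'$ of all the coefficients lies in $\La^\vee\otimes W$.

Fix $n\geq0$ and a prime $\ff\neq\fp$ of degree at least $n+2$. Every $\eps_n(u)$ equals $\eps_n(a/\ff)$ for some $a$ prime to $\ff$. As $(A/\ff)^\times$ has order prime to $p$, Fourier inversion shows that the class of $\eps_n(u)$ modulo $\La'$ is independent of $u$. Now \eqref{harm} gives $\eps_n(u)\equiv q^j\eps_{n+j}(0)$ for all $j$, and this is zero for large $j$.
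\end{proof}

\subsection{The Dieudonn\'e crystal}\label{ssCrystal}
Put $S=\fp+\infty$. Lift $(C,S)$ to the formal projective line over $W(\F_q)$, and let $\cY$ be its base change along $\Z_p\to W$. The special fibre of $\cY$ is $Y$. We write $\Omega$ for the sheaf of differentials, so $\Omega(S)$ has degree $d-1$ on each component. Over any affine open subset of $C$, Frobenius has lifts compatible with the logarithmic structure. We extend them $W$-linearly and again call them $\sigma$. A subscript $\eta$ denotes the module of rational sections of a sheaf on $Y$.

We use the logarithmic Dieudonn\'e crystal of $J$ constructed in \cite[\S\S4--5]{KT}. Its value on $\cY$ is a vector bundle $D_J$ of rank $2g$, with an action of $\T$ and a connection $\nabla$ having logarithmic poles and nilpotent residues along $S$. For each $\sigma$ there are horizontal maps $\sF:\sigma^*D_J\to D_J$ and $\sV:D_J\to\sigma^*D_J$, whose composites in both orders are $p$. We need the following properties.

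\begin{enumerate}
\item[(D1)] $D_J[1/p]$ is locally free of rank two over $\T\otimes\cO_\cY[1/p]$. At a prime $\fl\neq\fp$, both $\sF^{r\deg\fl}$ and $\sV^{r\deg\fl}$ have characteristic polynomial $X^2-T_\fl X+q^{\deg\fl}$. At the points of $S$ the slopes are $0$ and $1$.
\item[(D2)] The kernel of $\sF$ modulo $p$ is $\sigma^*\cW_J$, where $\cW_J\subset D_J/p$ is the Hodge bundle, and $(D_J/p)/\cW_J$ is the pullback of $\Lie J$ to $Y$.
\item[(D3)] The Kodaira--Spencer map $\cW_J\to\Lie J\otimes\Omega(S)$ induced by $\nabla$ is generically bijective.
\end{enumerate}

Property (D1) is the Eichler--Shimura relation together with toric reduction along $S$. For (D2), see \cite[\S\S5.4--5.5]{KT}. For (D3), recall that at a place of toric reduction the Kodaira--Spencer map is the logarithmic derivative of the period pairing \cite[III.9]{FC}. Its residue at $\fp$ is thus the monodromy pairing modulo $p$. The discriminant of that pairing is the order of the component group at $\fp$, namely $(q^d-1)/(q^{1+\kappa}-1)$; see \cite{GeU}. This number is prime to $p$.

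\section{The height}\label{secHeight}

In this section $q$ is arbitrary, and we put
$$b=q^2-1,\qquad P=\sum_{i=1}^{d-1}iq^{d-1-i}=\sum_{i=1}^{d-1}\frac{q^i-1}{q-1}.$$

\subsection{The semi-stable model}
Let $\cX\to C$ be the model of $X_0(\fp)$ described in \cite[\S\S4.2, 4.4]{Pa}; see also \cite{GeU}. Let $\omega$ be its relative dualizing sheaf. Intersection numbers are computed over $\overline{\F}_q$.

The fibre at $\fp$ consists of two rational curves $Z_\infty$ and $Z_0$, which meet the cusps $c_\infty$ and $c_0$ respectively and are exchanged by the Atkin--Lehner involution $w$. The $j$-invariant is a coordinate on $Z_\infty$. The two curves cross in $g+1$ points. These have thickness $1$, except for one point of thickness $q+1$ when $d$ is odd.

The components $X_v$ of the fibre at $\infty$ are rational. Each vertex $v$ of the dual graph has a type $i$, meaning that it is $\GL_2(A)$-equivalent to the standard vertex $|z|=q^i$. The vertices are as follows.
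\begin{itemize}
\item In type $0$ there are $g/q$ vertices of weight $1$ and valence $q+1$, and $\kappa$ vertices of weight $q+1$ and valence $1$.
\item In each type $1\leq i\leq d-1$ there are $(q^{d-1-i}-1)/(q-1)$ vertices of weight $1$ and valence $q+1$, and one further vertex $v_i'$ of weight $q-1$. The valence of $v_i'$ is $2$ for $i=1,d-1$, and $3$ otherwise.
\end{itemize}
The edges joining consecutive $v_i'$ have thickness $q-1$, and all others have thickness $1$. The cusps $c_\infty$ and $c_0$ meet the components of $v_1'$ and $v_{d-1}'$. Since $\omega\cdot X_v$ is the valence of $v$ minus $2$, its sum over the vertices of type $i$ is
\begin{equation}\label{ni}
n_0=\frac{(q-1)g}{q}-\kappa,\qquad n_i=q^{d-1-i}-\delta_{i,1}-\delta_{i,d-1}\quad(1\leq i\leq d-1).
\end{equation}
The numbers of nodes in the two geometric fibres of the minimal desingularization are
\begin{equation}\label{nodes}
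\varrho_\fp=g+1+(1-\kappa)q,\qquad \varrho_\infty=P+(d-2)(q-1).
\end{equation}

If $d$ is even there are two elliptic points $e_1,e_2$. They correspond to the Drinfeld module with complex multiplication by $\F_{q^2}[T]$ and the kernels of the two primes above $\fp$. These kernels stay distinct at every finite place. Above $\fp$, one is connected and the other \'etale, so one point lies on $Z_\infty$ and the other on $Z_0$. At $\infty$ they reduce to the two fixed points of $\F_{q^2}^\times$ on the component of weight $q+1$. Thus the cusps and elliptic points give pairwise disjoint sections through the smooth locus.

\subsection{A pluricanonical divisor}
Consider the rational section $\xi=j^{-q(q-1)}(dj)^{b}$ of $\omega^{\otimes b}$.

\begin{lem}\label{divisor}
Put $\mu_i=2q^{i+1}-q(q+1)-bi$. The divisor of $\xi$ is
$$(2-q^2-q)c_\infty+(2q^d-q^2-q)c_0-\kappa q(q-1)(e_1+e_2)+bZ_0+\sum_v\mu_{\mathrm{type}(v)}X_v.$$
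\end{lem}
\begin{proof}
Let $\tilde\pi$ be the Carlitz period, $t$ the usual parameter at infinity, and $\Delta=-t^{q-1}+\cdots\in A[\![t]\!]$ the normalized discriminant; see \cite{GeC}. On the Drinfeld half-plane, $j$ has zeros of order $q+1$ and no other ramification. Hence $\xi/(dz)^b$ is a nowhere vanishing modular form of weight $2b$. Comparing leading terms, using $j=-t^{1-q}+\cdots$ and $dt=-t^2\tilde\pi\,dz$, we get
$$\xi=\pm\Delta^2(\tilde\pi\,dz)^b.$$
So the horizontal part of the divisor is supported on the cusps and elliptic points. The multiplicities at $c_\infty$ and $e_i$ follow because $1/j$ and $j$ are local parameters there. The map $j$ is separable on $Z_\infty$ and on the smooth fibres, so these do not occur.

Next, $w^*\xi=\pm\fp^b(\Delta(\fp z)/\Delta(z))^2\xi$. The expansion of $\Delta(\fp z)/\Delta(z)$ in the parameter $t^{q-1}$ has coefficients in $A$, leading coefficient $1$ and order $q^d-1$. This gives the multiplicities of $Z_0$ and $c_0$.

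Finally, the weights of the vertices are prime to $p$, so their stabilizers act faithfully, modulo scalars, on the corresponding components of the reduction of the half-plane. The order along $X_v$ can therefore be computed on the half-plane. At the standard vertex of type $i$, the form $\pi^i dz$ generates the differentials, and $\log_q|\Delta|=-q^{i+1}$ by \cite{GeD}. As $\log_q|\tilde\pi|=q/(q-1)$, the order is $\mu_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{height}]
Intersect the divisor of $\xi$ with each of the sections $c$ occurring in it, and use $c^2=-\omega\cdot c$. This gives
\begin{align*}
(1-q)\,\omega\cdot c_\infty&=\mu_1,\\
(2q^d-q-1)\,\omega\cdot c_0&=bd+\mu_{d-1},\\
(q-1)\,\omega\cdot(e_1+e_2)&=bd+2\mu_0\qquad(d\text{ even}).
\end{align*}
Hence $\omega\cdot c_\infty=\omega\cdot c_0=1$ and $\omega\cdot(e_1+e_2)=(q+1)d-2q$. Also $\omega\cdot Z_0=d(g-1)$. Intersecting the same divisor with $\omega$, we obtain
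$$b\,\omega^2=2+2q^d-2q(q+1)-\kappa q(q-1)\big((q+1)d-2q\big)+bd(g-1)+\sum_i\mu_in_i.$$
By \eqref{ni} and $\sum_i n_i=2g-2$,
$$\sum_i\mu_in_i=2qn_0+2(d-2)q^d-2q^2-q(q+1)(2g-2)-b(P-d).$$
Substituting $q^d=bg+q^{1+\kappa}$ gives
$$\omega^2=(3d-2)g-2-\kappa q(d-2)-P+\frac2b\Big((d-1-\kappa)q^{1+\kappa}-(q^2+1)g\Big).$$
Noether's formula reads $12H=\omega^2+d\varrho_\fp+\varrho_\infty$. It does not require minimality, since contracting an exceptional curve raises $\omega^2$ by one and removes one node. Using \eqref{nodes}, we find
$$12H=4(d-1)g+\frac{2(d-1-\kappa)q^{3-\kappa}-4g}{b},$$
which is the stated formula.
\end{proof}

\section{Crystals over the Hecke algebra}\label{secModels}

From now on $p\geq d$; in particular, $p$ is odd. Fix a local factor $(\bT,\fm)$ of $\T\otimes W$. It is reduced, with residue field $k$. Let $\widetilde\bT$ be its normalization. Until \S\ref{ssProofs}, the symbols $D_J$ and $\cW_J$ denote the summands belonging to $\bT$, and $\Lie_\bT$ denotes the corresponding summand of $\Lie J$ on $Y$.

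\subsection{Models}
Let $U\subset C$ be the open set where the slopes are $0$ and $1$; it contains $S$. Suppose $D\subset D_J[1/p]$ is a locally free $\cO_\cY$-lattice stable under $\nabla$, $\sF$, $\sV$. A Dieudonn\'e module with slopes $0$ and $1$ is the direct sum of its two isoclinic parts. So over $U$ we have a decomposition
\begin{equation}\label{ordinary}
D/pD=\cC\oplus\cW,
\end{equation}
where $\sF$ is bijective on $\cC$ and zero on $\cW$, while $\sV$ is zero on $\cC$ and bijective on $\cW$. The summand $\cC$ is generated by the horizontal sections $\sF(\sigma^*x)$. The connection induces a linear map $\KS:\cW\to\cC\otimes\Omega(S)$.

\begin{defn}
Let $R$ be a ring with $\bT\subset R\subset\widetilde\bT$. An \textit{$R$-model} is a lattice $D$ as above that is locally free of rank two over $R\otimes_W\cO_\cY$, and for which $\KS$ is generically bijective.
\end{defn}

For an $R$-model, $\cC$ and $\cW$ are invertible over $R\otimes_W\cO_Y$ by (D1). By Nakayama's lemma, the condition on $\KS$ can be tested modulo the maximal ideals of $R$.

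We will use the following remark several times. Let $\cA$ be a line bundle on $Y$. If there is a generically bijective map $\sigma^*\cA\to\cA$, then $\cA$ has degree $\leq0$ on each component, as one sees by iterating the map $r$ times. If there is such a map $\cA\to\sigma^*\cA$, then $\cA$ has degree $\geq0$ on each component.

\begin{lem}\label{degrees}
Let $E$ be a vector bundle of rank two on $Y$, with maps $\sF$, $\sV$ and a logarithmic connection with nilpotent residues along $S$. Assume that over $U$ it is a sum of two line bundles as in \eqref{ordinary}, with $\KS$ generically bijective. Extend $\cW$ to a subbundle of $E$, and put $\cL=E/\cW$. Then, on each component,
$$\deg\cL\leq0\leq\deg\cW,\qquad \deg\cW-\deg\cL\leq d-1,\qquad\deg E=0,$$
and $\KS:\cW\to\cL\otimes\Omega(S)$ has at most $d-1$ zeros, counted with multiplicity.
\end{lem}
\begin{proof}
Apply the remark to $\sF$ on $\cL$ and to $\sV$ on $\cW$. The number of zeros of $\KS$ is $d-1-\deg\cW+\deg\cL$, which therefore lies between $0$ and $d-1$. It follows that $|\deg E|\leq d-1<p$. By the residue theorem applied to $\det E$, the degree of $E$ is divisible by $p$. So it is zero.
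\end{proof}

\subsection{Rigidity}

\begin{prop}\label{rigid}
Let $D$ be an $R$-model, $B=R/\fm R$, and $D_B=D\otimes_RB$. There is an $\cO_Y$-submodule $E\subset D_B$, stable under $\nabla$, $\sF$, $\sV$, such that $D_B=E\otimes_kB$.
\end{prop}
\begin{proof}
\textit{Step 1: the two summands.} Over $U$ write $D_B=\cC_B\oplus\cW_B$. The pairs $(\cC_B,\sF)$ and $(\cW_B,\sV^{-1})$ are defined over a finite subring of $B$. By \cite[Prop.~4.1.1]{Ka} they correspond to characters $\pi_1(U)\to B^\times$. By (D1), their values on the Frobenius element at a prime $\fl\neq\fp$ of $U$ are $T_\fl^{\pm1}$. The image of $\bT$ in $B$ is $k$, so Chebotarev's theorem shows that both characters take values in $k^\times$. Hence
$$\cC_B=\cC_0\otimes_kB,\qquad\cW_B=\cW_0\otimes_kB,$$
with line bundles $\cC_0$ and $\cW_0$ over $U$ that are stable under $\sF$ and $\sV$.

\textit{Step 2: the Kodaira--Spencer map.} For a linear form $\ell:B\to k$, let $\mathrm{pr}_\ell$ be the projection to $\cC_B$ followed by $1\otimes\ell$. Put
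$$\theta_\ell=\mathrm{pr}_\ell\circ\nabla:\cW_0\to\cC_0\otimes\Omega(S).$$
We claim that the $\theta_\ell$ span a $k$-space of dimension at most one.

Extend $\cW_0$ to $Y$ as $\cW^-=\cW_{0,\eta}\cap D_B$, and extend $\cC_0$ as $\cC^+=\sum_\ell\mathrm{pr}_\ell(D_B)$. These line bundles are stable under $\sV$ and $\sF$ respectively. So $\deg\cC^+\leq0\leq\deg\cW^-$ on each component. Every $\theta_\ell$ extends to a map $\cW^-\to\cC^+\otimes\Omega(S)$.

On the restriction of $D$ to the lift of $S$, horizontality of $\sF$ gives $\Res\nabla\circ\sF=p\,\sF\circ\sigma^*\Res\nabla$. Compose with $\sV$ and cancel $p$, to get $\Res\nabla=\sF\circ\sigma^*\Res\nabla\circ\sV$. Consequently
$$\Res\theta_\ell=\sF\circ\sigma^*\Res\theta_\ell\circ\sV.$$
Since $\fp$ is prime, $\sigma$ permutes the points of $Y$ above $\fp$ transitively. If $\Res\theta_\ell$ vanishes at one of them, it thus vanishes at all of them. In that case $\theta_\ell$ maps $\cW^-$ to $\cC^+\otimes\Omega(\infty)$, which has negative degree on each component, so $\theta_\ell=0$. This proves the claim.

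Thus $\KS=\theta\otimes\beta$ with $\beta\in B$, and $\beta$ is a unit because $\KS$ is generically bijective. Replacing $\cW_0$ by $\beta^{-1}\cW_0$, we may assume $\beta=1$. Horizontality of $\sF$ and $\sV$ shows that $\nabla$ preserves $\cC_0$, and preserves $\cW_0$ modulo $\cC_B$. Hence $E_0=\cC_0\oplus\cW_0$ is stable under $\nabla$, $\sF$, $\sV$, and $D_B=E_0\otimes B$ over $U$.

\textit{Step 3: extension to $Y$.} Put $E^-=E_{0,\eta}\cap D_B$ and $E^+=\sum_\ell(1\otimes\ell)(D_B)$. These bundles extend $E_0$, are stable under $\nabla$, $\sF$, $\sV$, and satisfy
$$E^-\otimes B\subset D_B\subset E^+\otimes B.$$
Both have degree zero by Lemma \ref{degrees}, so they are equal.
\end{proof}

\subsection{Descent to the Hecke algebra}

\begin{thm}\label{model}
There is a $\bT$-model $D$. Moreover, $D_J=M\otimes_\bT D$ for a finitely generated $\bT$-submodule $M\subset\bT[1/p]$ with $M[1/p]=\bT[1/p]$.
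\end{thm}
\begin{proof}
The reflexive hull of $\widetilde\bT D_J$ is stable under $\nabla$, $\sF$, $\sV$. It is locally free over $\widetilde\bT\otimes\cO_\cY$, because this ring is regular of dimension two. Modulo $p$ it is generically a quotient of a sum of copies of $D_J/p$. Generic surjectivity of $\KS$ passes to such quotients, so by (D3) we have a $\widetilde\bT$-model.

Suppose $D$ is an $R$-model, and take $E$ as in Proposition \ref{rigid}. The preimage of $k\subset B$ in $R$ is $R'=\bT+\fm R$. Let $D'$ be the preimage of $E$ in $D$; it is stable under $\nabla$, $\sF$, $\sV$. A local basis of $E$ lifts to a basis of $D$ over $R\otimes\cO_\cY$, and this is also a basis of $D'$ over $R'\otimes\cO_\cY$. Since $D'\otimes_{R'}k=E$, the lattice $D'$ is an $R'$-model. By induction we obtain models over $\bT+\fm^n\widetilde\bT$ for all $n$. For large $n$ this ring is $\bT$.

Now let $D$ be a $\bT$-model, write $E=D/\fm D$ with summands $\cC$, $\cW$ over $U$, and put $M=\{t\in\bT[1/p]: tD\subset D_J\}$. The map of vector bundles $M\otimes_\bT D\to D_J$ is bijective after inverting $p$. It suffices to prove that it is generically injective modulo $p$, for then its determinant has no divisor of zeros.

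If this fails, the $\fm$-torsion of the generic kernel is a non-zero submodule
$$\cK\subset M_1\otimes_kE_\eta,\qquad M_1=(M/pM)[\fm],$$
stable under $\nabla$ and $\sF$. It is not contained in $M_1\otimes\cW_\eta$, since $\KS$ is injective. So $\sF(\sigma^*\cK)$ is a non-zero $\sF$-stable submodule of $M_1\otimes\cC_\eta$. By Frobenius descent it contains $t\otimes\cC_\eta$ for some $0\neq t\in M_1$. The map $t:E\to D_J/p$ then kills $\cC_\eta$, so its generic image is a $\nabla$-stable submodule of $\cW_{J,\eta}$. By (D3) this image is zero. A lift of $t$ to $M$ therefore sends $D$ into $pD_J$, and so lies in $pM$. This contradicts $t\neq0$.
\end{proof}

\section{Determinants of Frobenius}\label{secDet}

\subsection{The divided Frobenius}
Fix $D$ as in Theorem \ref{model}. Let $N\subset D$ be the preimage of the saturated extension to $Y$ of the second summand in \eqref{ordinary}. We have $\sigma^*N=\sV D$. Indeed, modulo $p\sigma^*D$ both sides are saturated subsheaves, the right side being $\ker\sF$, and they agree over $U$. So
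$$\varphi=p^{-1}\sF:\sigma^*N\longrightarrow D$$
is an isomorphism. As $\sigma$ is faithfully flat, $N$ is locally free of rank two over $\bT\otimes\cO_\cY$. By (D2) and Theorem \ref{model},
\begin{equation}\label{lie}
0\to M\otimes N\to M\otimes D\to\Lie_\bT\to0
\end{equation}
is exact. The determinant over $\bT\otimes\cO_\cY$ of the inclusion $\iota:N\to D$ is locally $p$ times a unit. This is clear over $U$ and after inverting $p$, and the remaining points have codimension two in a Cohen--Macaulay scheme.

We write $\varphi(x)$ and $\sF(x)$ for the images of $\sigma^*x$. If $s$ is a local coordinate, horizontality gives
\begin{equation}\label{horiz}
\nabla\varphi(x)=\sF(\nabla_{d/ds}\,\iota x)\,\frac{d\sigma^*s}{p}.
\end{equation}
By Taylor's formula, changing the lift $\sigma$ changes $\varphi(x)$ by $h(\nabla\iota x)$, for a $\bT$-linear map $h:D\otimes\Omega(S)\to D$ that is $\sigma$-linear modulo $p$.

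Put $E=D/\fm D$ and $E'=N/\fm N$, and let $\cW$, $\cL$ be as in Lemma \ref{degrees}. The map $\iota:E'\to E$ has image of finite colength in $\cW$. Since $\sV\varphi=\sigma^*\iota$, the map $\varphi$ induces an injection $\sigma^*\ker\iota\to\cL$, independent of the lift $\sigma$. Hence $\ker\iota$ has degree $\leq0$ on each component.

Let $\cM$ be a line bundle on $\cY$ of degree $\leq-d$ on each component. By the preceding remarks and Lemma \ref{degrees}, $E\otimes\cM$ and $E'\otimes\cM$ have no non-zero sections. So $H^1(N\otimes\cM)$ and $H^1(D\otimes\cM)$ are free over $\bT$, and their formation commutes with tensor products over $\bT$. Twisting $\cM$ down by a $W$-point of $\cY$ multiplies the determinant of $\iota$ on $H^1$ by its determinant at that point. Thus there is a $\delta\in\bT[1/p]^\times$ such that, for all these $\cM$,
\begin{equation}\label{delta}
\det\big(\iota:H^1(N\otimes\cM)\to H^1(D\otimes\cM)\big)\in p^{-\deg\cM}\,\delta\,\bT^\times.
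\end{equation}
After tensoring with $M$, the determinant over $W$ is the norm of this one. Comparing with \eqref{lie}, we obtain
\begin{equation}\label{norm}
\operatorname{ord}_p\operatorname{Norm}_{\bT/W}(\delta)=h^1(Y,\Lie_\bT)-h^0(Y,\Lie_\bT).
\end{equation}

\subsection{Integrality}\label{ssInt}
Let $\chi$ be a tame character. It defines a cyclic covering of $C$, tamely ramified along its conductor $S_\chi$ and unramified along $S$. Lift $S_\chi$ and the covering to characteristic zero. Let $\cO_\chi$ be the line bundle on $\cY$ consisting of the functions on the covering on which the Artin symbol of each prime $\fl$ acts by $\chi(\fl)$.

At a point $y$ of $S_\chi$ it is generated by $s^{e_y}$, where $s$ is a parameter and $0<e_y<1$. Hence $\cO_\chi$ has negative degree on each component, and $\cO_\chi\otimes\cO_{\chi^{-1}}=\cO(-S_\chi)$. The $p$-th power map $u_\chi:\sigma^*\cO_\chi\to\cO_\chi$ on $Y$ satisfies
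\begin{equation}\label{kummer}
\operatorname{div}(u_\chi)=\sum_ya_y\,y,\qquad\text{so that}\qquad\deg\cO_\chi=-n(\chi).
\end{equation}
To see this, let $a_y'$ be the order of $u_\chi$ at $y$. The local description shows that $0\leq a_y'\leq p-1$, and that the $a_y'$ over a ramified prime are neither all $0$ nor all $p-1$. Trivialize $\cO_\chi$ away from $\infty$. Modulo $p$, the value $\chi(\fl)$ is the product of the values of $u_\chi$ at the points over $\fl$. By the symmetry of resultants this equals $c^{\deg\fl}\prod_yy(\fl)^{a_y'}$ for a constant $c$. As this holds for all unramified $\fl$, we get $a_y'=a_y$.

Put $\cM=\cO_\chi(-S)$ and $\Omega'=\Omega(S+S_\chi)$, and consider the complexes in degrees $0,1$
$$\cK_1=[N\otimes\cM\xrightarrow{\nabla\iota}D\otimes\cM\otimes\Omega'],\qquad
\cK_0=[D\otimes\cM\xrightarrow{\nabla}D\otimes\cM\otimes\Omega'].$$
Let $P_i=\mathbb H^1(\cK_i)$. Besides $\iota:P_1\to P_0$, there is a $\bT$-linear map $\varphi:P_1\to P_0$ with $p\varphi=\sF\iota$. To describe it, cover $C$ by two affine open sets $U_0,U_1$, and choose on each a Frobenius lift compatible with $S+S_\chi$. These extend to the covering. They define divided Frobenius maps $\varphi_0,\varphi_1:\cK_1\to\cK_0$, with a Taylor homotopy $h$ from $\varphi_0$ to $\varphi_1$. On a \v Cech cocycle $(x;z_0,z_1)$, where $\nabla\iota x=z_1-z_0$,
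\begin{equation}\label{cech}
\varphi(x;z_0,z_1)=(\varphi_1x+hz_0;\ \varphi_0z_0,\ \varphi_1z_1).
\end{equation}

\begin{prop}\label{integral}
The complexes $\cK_i$ have cohomology only in degree $1$, also after reduction modulo $\fm$, and the $P_i$ are free over $\bT$. The coefficients of $\det(\iota-t\varphi)\in\bT[t]$ and those of $\delta\Theta_\chi$ generate the same $\bT$-module.
\end{prop}
\begin{proof}
The complexes $R\Gamma(\cK_i)$ are perfect over $\bT$, so the first assertions can be checked modulo $\fm$. We have already seen that $\mathbb H^0$ vanishes. The bundle $\cM\otimes\Omega'=\cO_{\chi^{-1}}^{-1}\otimes\Omega$ has degree $\geq-1$ on each component. So $H^1(\cW\otimes\cM\otimes\Omega')=0$, and
$$H^1(E\otimes\cM\otimes\Omega')=H^1(\cL\otimes\cM\otimes\Omega').$$
The linear map $\KS\circ\iota:E'\otimes\cM\to\cL\otimes\cM\otimes\Omega'$ is generically surjective, hence surjective on $H^1$. Thus $\mathbb H^2$ vanishes for both complexes.

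After inverting $p$, the complex $\cK_0$ is the $\chi$-part of the logarithmic de Rham complex of $D_J(-S)$ on the covering. By \cite{KT}, the latter computes rigid cohomology with compact supports of the complement of $S$. The trace formula \cite{EL} and (D1) give
$$\det\big(1-t\sF/p\mid P_0[1/p]\big)=\sum_{\fp\nmid m}\chi(m)T_m(\la/q)^{\deg m},\qquad\la=t^r,$$
the determinant being taken over $\bT[1/p]$. The cokernel of $\iota:P_1\to P_0$ is $H^1((D/N)\otimes\cM)$, which is also the cokernel of the map in \eqref{delta}. Comparing Fitting ideals and using \eqref{kummer}, we get $\det\iota\in q^{d+1}p^{n(\chi)}\delta\,\bT^\times$. Therefore, up to a unit of $\bT$,
$$\det(\iota-t\varphi)=(q-\la)\big(q^d-\chi(\fp)T_\fp\la^d\big)\,\delta\,\Theta_\chi(\la).$$
The first two factors have unit leading coefficients, since $T_\fp^2=1$. Multiplication by them does not change the module generated by the coefficients of a polynomial.
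\end{proof}

\subsection{Non-vanishing modulo $\fm$}

\begin{lem}\label{local}
Let $y\in Y$ be a closed point, and $s$ a uniformizer at the point of $C$ below it. Let $x$ be a section of $E'$ near $\sigma(y)$ with $x\notin sE'$ and $\iota x\in sE$. The image of $\varphi(x)$ in $\cL$ vanishes at $y$ to order less than $p$, and it does not vanish if $y$ lies over $S$.
\end{lem}
\begin{proof}
The section $\varphi(x)$ is non-zero at $y$, while $\sV\varphi(x)=\sigma^*\iota x$ vanishes there. If $y$ lies over $S$, then $\varphi(x)$ spans the fibre of $\cC$, which maps isomorphically to that of $\cL$.

Otherwise write $\iota x=sz$. Then $z\in\cW$, so $\sF(z)=0$. Applying the change-of-lift formula to $x/s$ shows that $\varphi(x)$ modulo $s^p$ is independent of the lift $\sigma$. Choose the lift with $\sigma^*s=s^p$. By \eqref{horiz},
$$\nabla\varphi(x)=\sF(z+s\nabla_{d/ds}z)\,s^{p-1}ds\in s^pE\,ds.$$
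Suppose $\varphi(x)\equiv x'$ modulo $s^pE$ with $x'\in\cW$. Then $x'$ generates $\cW$ at $y$, and $\nabla x'\in s^pE\,ds$. So $\KS$ has a zero of order at least $p\geq d$, contrary to Lemma \ref{degrees}.
\end{proof}

The next lemma is a version of a dimension count familiar from Heine--Stieltjes theory; cf. \cite{Sh}.

\begin{lem}\label{general}
Let $a\geq2$, $n\geq1$, and let $K\subset H^1(\PP^1_k,\cO(-a-n))$ be a subspace of dimension $a-1$. Multiplication by a general $u\in H^0(\cO(n))$ maps $K$ bijectively onto $H^1(\cO(-a))$.
\end{lem}
\begin{proof}
By Serre duality, bijectivity fails exactly when $u$ divides a non-zero element of $K^\perp\subset H^0(\cO(a+n-2))$. The projective space of $K^\perp$ has dimension $n-1$, and a binary form has finitely many divisors up to scalars. So such $u$ lie in a proper closed subset of $\PP^n$.
\end{proof}

\begin{thm}\label{nonvanish}
There is a tame character $\chi$ for which $\det(\iota-t\varphi)\not\equiv0\pmod\fm$.
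\end{thm}
\begin{proof}
We work modulo $\fm$. It suffices to find $\chi$ such that $\varphi$ maps the kernel of $\iota:P_1/\fm P_1\to P_0/\fm P_0$ bijectively to its cokernel. The coefficient of $t^{\dim\ker\iota}$ in the determinant is then non-zero.

\textit{Step 1: principal parts.} Let $\cA$ be a line bundle on $Y$ such that $\cL\otimes\cA$ has the same degree $-n$ on every component, with $n$ large. Put $\cM=\cA(-S)$ and
$$K=\ker\big(\iota:H^1(E'\otimes\cM)\to H^1(E\otimes\cM)\big).$$
The cokernel of this map is $H^1(\cL\otimes\cM)$. As $\det E'\cong\det E$, each component of $Y$ contributes $n+d$ to the dimensions of both the kernel and the cokernel.

Let $\cT$ be the sheaf of principal parts of $E'(-S)$ whose image under $\iota$ is the zero principal part of $E(-S)$. Let $\cN$ be the sheaf of rational sections of $\ker\iota$. Then $K$ is the group $\mathbb H^1$ of the complex $[\cN\to\cT]\otimes\cA$. Indeed, represent an element of $K$ by principal parts. Their images are the principal parts of a rational section of $E\otimes\cM$. The projection of that section to $\cL\otimes\cM$ is regular, hence zero. So it comes from a rational section of $E'\otimes\cM$, which we may subtract. Likewise, a rational section whose principal parts lie in $\cT\otimes\cA$ is killed by $\iota$, because $H^0(E\otimes\cM)=0$.

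\textit{Step 2: an injection.} Put $\cV=\sigma_*(\cL(-S))$. The map $\varphi$, followed by projection to $\cL$, defines an $\cO_Y$-linear map of complexes
$$[\cN\to\cT]\longrightarrow[\cV_\eta\to\cV_\eta/\cV].$$
It is independent of the local lifts $\sigma$, since $h(\nabla\iota x)$ lies in $E(-S)$ when $\iota x$ does, and is zero when $\iota x$ is. We know it is injective on $\cN$. The socle of $\cT$ consists of the classes of $x/s$ away from $S$, and of $x$ along $S$, with $x$ as in Lemma \ref{local}. By that lemma the map is injective on the socle, hence on $\cT$.

Let $\cG$ be the zeroth cohomology sheaf of the quotient complex. It is torsion-free, being contained in $\cV_\eta/\cN$. It is coherent, because of the exact sequence
$$\cV\to\cG\to\operatorname{coker}(\cN\to\cT)\cong(\cW/\iota E')(-S).$$
It does not depend on $\cA$, so $H^0(\cG\otimes\cA)=0$ for large $n$. Thus we obtain an injection
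$$\beta:K\hookrightarrow H^1(\cV\otimes\cA)=H^1(\cL(-S)\otimes\sigma^*\cA),$$
which permutes the components cyclically.

\textit{Step 3: the character.} For large $n$, the bundle $\cA\otimes\sigma^*\cA^{-1}$ has positive degree on each component. By Lemma \ref{general}, a general section $u$ of it makes
$$u\beta:K\longrightarrow H^1(\cL\otimes\cM)$$
bijective. We may also assume that $u$ has simple zeros, none of them over $S$. Define $\chi(m)=\prod_{u(y)=0}[y(m)]$. Since $p>2$, this is a primitive character whose conductor is the product of the primes below the zeros of $u$.

It is trivial on $\F_q^\times$. To check this, index the components of $Y$ by the embeddings $\gamma:\F_q\to k$, and let $\cA$ have degree $m_\gamma$ on the component $\gamma$. Then $u$ has $m_\gamma-pm_{\gamma^p}$ zeros there, and $\prod_\gamma\gamma^{\,m_\gamma-pm_{\gamma^p}}=1$. So $\chi$ is a tame character. The numbers $m_\gamma-pm_{\gamma^p}$ determine the $m_\gamma$. Hence \eqref{kummer} identifies $\cO_\chi$ on $Y$ with $\cA$, and $u_\chi$ with $u$ up to a non-zero scalar on each component.

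\textit{Step 4: comparison.} The complexes $\cK_1$ and $\cK_0$ agree in degree $1$. So projection to degree $0$ identifies the kernel and cokernel of $P_1/\fm P_1\to P_0/\fm P_0$ with $K$ and $H^1(\cL\otimes\cM)$.

Represent an element of $K$ by a section of $\cT\otimes\cA$, supported over a non-empty finite set $\Sigma\subset C$. In \eqref{cech} take $U_0=C-\Sigma$ and $U_1\supset\Sigma$. Choose a section $x$ of $E'\otimes\cM$ over $U_0\cap U_1$ with the given principal parts along $\Sigma$. Then $\iota x$ is regular over $U_1$, and the cocycle $(x;0,\nabla\iota x)$ represents the corresponding element of the kernel. By \eqref{cech}, its image under $\varphi$ in the cokernel is given by the principal parts of $\varphi_1x$ along $\Sigma$. Modulo $p$, Frobenius acts on $\cO_\chi$ through $u_\chi$. So the map from the kernel to the cokernel is $u_\chi\beta$, which is bijective.
\end{proof}

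\subsection{Proofs of the main results}\label{ssProofs}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{span} and Proposition \ref{integral}, $\delta\cdot(\La^\vee\otimes_\T\bT)$ is an ideal of $\bT$. By Theorem \ref{nonvanish} it is not contained in $\fm$. Hence
$$\La^\vee\otimes_\T\bT=\delta^{-1}\bT.$$
So $\La^\vee\otimes\Z_p$ is free of rank one over $\T\otimes\Z_p$. Summing \eqref{norm} over the local factors $\bT$ and applying Riemann--Roch on the $r$ components of $Y$, we get
$$\operatorname{ord}_pI=h^1(Y,\Lie J)-h^0(Y,\Lie J)=r(H-g).$$
As $I$ is a power of $p$, this and Lemma \ref{volume} prove (i).

The analytic uniformization of $J$ \cite{GR} identifies its tangent space over $\C_\infty$ with $\La^\vee\otimes\C_\infty$, and its invariant differentials with $\La\otimes\C_\infty$, compatibly with $\T$. By (D3) these $\T\otimes\C_\infty$-modules are isomorphic. Thus $\La/p\La$ is free of rank one over $\T/p\T$, and (ii) follows from Nakayama's lemma.
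\end{proof}

\begin{proof}[Proof of Corollary \ref{disc}]
For a normalized eigenform $f$, the Rankin--Selberg formula is $(f,f)=q^{d-1}L(\mathrm{Sym}^2f,2)$; cf. \cite[(18)]{PaD}. By the theorems of Grothendieck and Deligne, $L(\mathrm{Sym}^2f,s)$ is a polynomial in $q^{-s}$ of degree $2d-4$, with inverse roots of absolute value $q^{3/2}$. Write $\ln L(\mathrm{Sym}^2f,2)=\sum_{n\geq1}b_nq^{-2n}/n$. The Euler product gives $|b_1|\leq3q(q+1)$, and the zeros give $|b_n|\leq2dq^{3n/2}$. Since $d\leq q$, the sum is bounded by an absolute constant.

The order of $\Phi_\infty$ is the number of spanning trees in a graph with $\varrho_\infty$ edges. So $\log_q|\Phi_\infty|\leq\varrho_\infty=O(g)$ by \eqref{nodes}. Theorems \ref{main} and \ref{height} now give
$$\log_q\fD=2H+gd+O(g)=\tfrac53gd+O(g).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{multone}]
By Theorem \ref{main}(ii), the $\Z_p$-dual of $\T\otimes\Z_p$ is free of rank one, so this ring is Gorenstein. Since $\La^\vee[1/p]=\T[1/p]$, the fractional ideal $\La^\vee$ is invertible, and its ring of multipliers is $\T$. Finally, the space of Drinfeld modular forms in question is Hecke-isomorphic to $\La\otimes\C_\infty$ by \cite[6.5.3]{GR}. This is the dual of a cyclic $\T\otimes\C_\infty$-module, so its eigenspaces are one-dimensional.
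\end{proof}

\end{document}
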